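# Nontrivial snarks that are far from being covered by four perfect matchings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *nontrivial snark* is a cyclically 4-edge-connected cubic graph of girth at least 5 that is not 3-edge-colourable. For a bridgeless cubic graph $G$, let $\mu(G)$ be the least number of edges left uncovered by four perfect matchings. Thus $G$ has perfect matching index $\pi(G)\ge5$ exactly when $\mu(G)\ge1$. We write $n$ for the number of vertices and $m=3n/2$ for the number of edges.

### Previous results

Máčajová and Škoviera [5] proved that for every even $n\ge42$ there is a nontrivial snark of order $n$ with $\mu\ge1$. Apart from the Petersen graph, the smallest such snark has 34 vertices [1].

I know of no explicitly stated stronger bound on $\mu$ for nontrivial snarks. For special orders, linear growth can be extracted from [5, Section 10], because two consecutive extended Halin poles cannot be covered. Such a pair has at least 68 vertices, so that argument gives at best $m/102$. The analogous problem for three matchings was studied by Máčajová and Mazák [4].

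Two related records are also due to Máčajová and Škoviera.

* Every cubic graph with $\mu=0$ has a cycle cover of length $\frac43m$. In [6] they constructed cyclically 4-edge-connected cubic graphs all of whose cycle covers have length at least $(\frac43+\frac1{69})m$.
* In [7] they constructed nontrivial snarks with $\pi\ge5$ and circular flow number $\Phi_c\le4+\frac23$. They asked for the infimum of $\Phi_c$ over cubic graphs with $\pi\ge5$.

### New results

Our main result strengthens the theorem of [5] from one uncovered edge to a fixed proportion of all edges, over the same range of orders.

**Theorem A.** *For every even $n\ge42$ there is a nontrivial snark $G$ of order $n$ with*
$$\mu(G)\ \ge\ \left\lfloor \frac{m}{49}\right\rfloor=\left\lfloor \frac{3n}{98}\right\rfloor .$$

Asymptotically this is one uncovered edge per $32\frac23$ vertices, which is fewer vertices than the 34-vertex snark has. For comparison, the Berge–Fulkerson conjecture implies $\mu\le m/15$ for every bridgeless cubic graph.

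The same building blocks improve the other two records.

**Theorem B.** *For every $s\ge2$ there is a nontrivial snark of order $128s$ in which every cycle cover has length at least $(\frac43+\frac1{64})m$.*

**Theorem C.** *There are infinitely many nontrivial snarks with $\pi\ge5$ and $\Phi_c\le4+\frac13$.*

All proofs are computer-free. We do not settle the orders 38 and 40 left open in [5], Hägglund's question [3] about cyclically 5-edge-connected examples, or the exact infimum asked for in [7].

The poles $D$ and $B$ below are those used in [2, 5]. The global count in Section 4 develops the heavy superposition argument of [7], and Section 5 builds on the cycle cover analysis of Esperet and Mazzuoccolo [2]. The main new tool is Lemma 3, an inequality that holds for any four perfect matchings, whether or not they form a cover.

We use two classical facts about the Petersen graph: four perfect matchings do not cover it, and its shortest cycle cover has length 21.

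## 2. Building blocks

A *pole* is a cubic graph in which some edges, called *dangling*, have only one end. The other edges are *internal*. Each pole below has two *connectors*, its input and its output, which are ordered pairs of dangling edges. It may have one further dangling edge, called *residual*. Poles are joined *in series* by identifying the output of one with the input of the next.

**The pole $D$** is an 8-cycle $d_0d_1\dots d_7$ with chords $d_0d_4$ and $d_2d_6$. Its input edges are at $d_1,d_5$ and its output edges are at $d_3,d_7$. Attaching the input to a new vertex and the output to another, and joining the two new vertices by a *closing edge*, gives the Petersen graph. The automorphisms $d_i\mapsto d_{2-i}$, $d_i\mapsto d_{6-i}$ and $d_i\mapsto d_{i+2}$ let us reorder either connector or exchange the two connectors.

**The pole $B$** is a path $\ell_1q\ell_2$. The $j$th input edge and the $j$th output edge are at $\ell_j$, and the residual edge is at $q$.

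**The pole $Y$** consists of copies of $B,D,B$ in series. Their two residual edges $z,z'$ are attached to a new vertex, whose third edge $r$ is the residual edge of $Y$. It has 15 vertices.

**The pole $\Gamma$** consists of copies of $D,Y,D$ in series and has 31 vertices. We name its parts and connectors as follows:
$$\xrightarrow{\ a\ }D_1\xrightarrow{\ b\ }B\xrightarrow{\ c\ }D_0\xrightarrow{\ c'\ }B'\xrightarrow{\ b'\ }D_2\xrightarrow{\ a'\ }$$
The edges $z$ and $z'$ are residual in $B$ and $B'$, respectively, and $z,z',r$ meet at a vertex.

Let $H$ be a simple bipartite cubic graph and let $\mathcal P$ be a set of vertex-disjoint 3-vertex paths in $H$. Regard each path as a copy of $B$ in such a way that each connector consists of two non-adjacent edges. This is always possible: if one pairing of the edges leaving $\ell_1$ with those leaving $\ell_2$ fails, the other works. Let $H[\mathcal P]$ be obtained by replacing each of these copies of $B$ by $\Gamma$. It has $|V(H)|+28|\mathcal P|$ vertices.

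An *insertion* subdivides two non-adjacent edges and joins the two new vertices. It is standard that insertions preserve cyclic 4-edge-connectivity of cubic graphs; see, for example, [4].

As also noted in [4], four insertions replace two non-adjacent edges $x_1y_1,x_2y_2$ by a copy of $D$ with input at $x_1,x_2$ and output at $y_1,y_2$:

1. Insert $d_2d_6$ between the two given edges.
2. Insert $d_1d_7$ between $x_1d_2$ and $d_6y_2$.
3. Insert $d_3d_5$ between $d_2y_1$ and $x_2d_6$.
4. Insert $d_0d_4$ between $d_1d_7$ and $d_3d_5$.

**Lemma 1.** *If $H$ is cyclically 4-edge-connected and every 4-cycle of $H$ meets a path of $\mathcal P$, then $H[\mathcal P]$ is cyclically 4-edge-connected and has girth at least 5.*

*Proof.* To turn a copy of $B$ into $\Gamma$, insert an edge $e$ between its two output edges. Next insert an edge between $e$ and the residual edge. Finally replace three pairs of non-adjacent edges by copies of $D$. Thus $H[\mathcal P]$ arises from $H$ by insertions.

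The pole $\Gamma$ has girth 5, and the five vertices carrying its dangling edges are pairwise at distance at least 3 in $\Gamma$. So every cycle meeting a copy of $\Gamma$ has length at least 5. Every other cycle lies in $H$ and avoids $\mathcal P$, so it has length at least 6. ∎

## 3. An inequality for four perfect matchings

Fix perfect matchings $M_1,\dots,M_4$, not necessarily distinct, of a cubic graph. The *weight* $w(e)$ of an edge is the number of indices $i$ with $e\in M_i$. The weights at each vertex sum to 4.

For a connector $x$, let $w(x)$ be the sum of the weights of its edges, and put
$$O(x)=\{i:|M_i\cap x|=1\},\qquad T(x)=\{i:|M_i\cap x|=2\}.$$
Then $w(x)=|O(x)|+2|T(x)|$. For a pole or an edge set $X$, let $u(X)$ be the number of its uncovered edges, dangling edges included.

**Lemma 2.**

*(a) If $x,y$ are the connectors of a copy of $D$, then $O(x)=O(y)$. If also $T(x)=T(y)=\emptyset$ and $|O(x)|\le3$, then this copy has an uncovered edge.*

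*(b) If a copy of $B$ has connectors $x,y$, in either order, and residual edge $z$, then $w(x)+w(y)=4+w(z)$. If $i\in T(x)$, then $z\in M_i$ and $M_i\cap y=\emptyset$. In particular, $|T(x)|+|T(y)|\le w(z)$.*

*Proof.* (a) The first assertion holds because $D$ has even order. Under the further assumptions, each $M_i$ induces a perfect matching of the Petersen graph, which contains the closing edge exactly when $i\notin O(x)$. The closing edge is therefore covered, so some other edge is not.

(b) For each $i$ we have $|M_i\cap x|+|M_i\cap y|=1+|M_i\cap\{z\}|$. All the assertions follow. ∎

**Lemma 3.** *Every copy of $\Gamma$ satisfies*
$$w(a)+w(a')-w(r)+2u(\Gamma)\ \ge\ 6 .$$

*Proof.* Let $F$ consist of the two internal edges of $B$, the two edges of $c$, and $z$. Put
$$\xi=w(a)-2+2u(D_1),\qquad \sigma=\xi+w(z)-3+2u(F).$$
Define $F'$ and $\sigma'$ symmetrically. Let $u_0$ be the number of uncovered internal edges of $D_0$, and put $o=|O(c)|=|O(c')|$.

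Since $w(z)+w(z')+w(r)=4$, the required inequality is equivalent to
$$\Sigma:=\sigma+\sigma'+2u_0+2u(\{r\})\ \ge\ 0 .$$
By Lemma 2, $w(a)+w(z)\equiv w(b)+w(z)\equiv w(c)\equiv o\pmod2$. Hence
$$\sigma\equiv\sigma'\equiv o+1\pmod 2, \tag{1}$$
and $\Sigma$ is even.

**Claim.** *If $\sigma<0$, then $T(b)\ne\emptyset$, $u(F)=0$, and $\sigma\ge w(z)-3\ge-2$.*

Each edge of $a$ contributes at least 1 to $w(a)+2u(D_1)$, so $\xi\ge0$. Since $w(z)+2u(F)\ge1$, the assumption $\sigma<0$ gives $\xi\le1$. In particular, all edges of $D_1$ outside $a$ are covered.

Suppose that $T(b)=\emptyset$. Then $w(a)\ge|O(a)|=|O(b)|=w(b)\ge2$. Now $\xi\le1$ forces $u(D_1)=0$ and $w(a)\le3$. So $T(a)=\emptyset$ and $|O(a)|\le3$, contradicting Lemma 2(a).

Thus $T(b)\neq\emptyset$, and Lemma 2(b) gives $w(z)\ge1$. The rest of the Claim follows from $\xi\ge0$ and $\sigma<0$. The symmetric claim holds for $\sigma'$.

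Now suppose that $\Sigma<0$, so that $\Sigma\le-2$. By symmetry there are two cases.

*Case 1: $\sigma<0$ and $\sigma'<0$.* All edges of $c$ and $c'$ are covered, by the Claim. Choose $i\in T(b)$ and $j\in T(b')$. Then $z\in M_i$ and $z'\in M_j$, so $i\ne j$. Also $M_i$ misses $c$ and $M_j$ misses $c'$. Hence $i,j\notin O(c)$ and $o\le2$.

Suppose $o\le1$. Since $w(c),w(c')\ge2$, both $T(c)$ and $T(c')$ are nonempty. Lemma 2(b) gives $w(z),w(z')\ge2$. So $r$ is uncovered, and $\sigma,\sigma'\ge-1$ by the Claim. Thus $\Sigma\ge0$, a contradiction.

Suppose $o=2$. Then $T(c)\subseteq\{i,j\}$. We have $i\notin T(c)$ because $M_i$ misses $c$, and $j\notin T(c)$ because $z\notin M_j$. So $T(c)=\emptyset$, and likewise $T(c')=\emptyset$. Lemma 2(a) now gives $u_0\ge1$. By (1) and the Claim, $\sigma=\sigma'=-1$. Again $\Sigma\ge0$, a contradiction.

*Case 2: $\sigma<0\le\sigma'$.* Here $\Sigma\le-2$ and the Claim force $\sigma=-2$, $w(z)=1$ and $u_0=0$. Since $T(b)\ne\emptyset$, Lemma 2(b) gives $T(c)=\emptyset$. Both edges of $c$ are covered, so $o=w(c)\ge2$. By (1), $o=3$.

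Since $u_0=0$, each edge of $c'$ has weight at most 2. As $w(c')=3+2|T(c')|$, it follows that $T(c')=\emptyset$ and that both edges of $c'$ are covered. So every edge of $D_0$ is covered, contradicting Lemma 2(a). ∎

## 4. Proof of Theorem A

**Proposition 4.** *Let $H$ be a simple bipartite cubic graph and let $\mathcal P$ consist of $k$ vertex-disjoint 3-vertex paths. Suppose that their centres lie in the same colour class and that no edge joins two different paths. Then any four perfect matchings of $H[\mathcal P]$ leave at least $k$ edges uncovered.*

*Proof.* Let $X$ and $Z$ be what remains of the two colour classes after deleting the paths, where $X$ comes from the class containing the centres. Then $|X|-|Z|=k$.

In $H[\mathcal P]$, all edges of the connectors $a,a'$ end in $X$, and all edges $r$ end in $Z$. Every other edge meeting $X\cup Z$ joins $X$ to $Z$. Subtracting the total weight at $Z$ from the total weight at $X$ gives
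$$\sum_{\Gamma}\bigl(w(a)+w(a')-w(r)\bigr)=4|X|-4|Z|=4k,$$
where the sum runs over the $k$ copies of $\Gamma$.

By Lemma 3, $4k+2\sum_\Gamma u(\Gamma)\ge6k$. No edge belongs to two copies, so at least $k$ edges are uncovered. ∎

It remains to pack paths densely into bipartite graphs of every required order. For $h\ge5$, let $H_h$ have vertices $p_i,v_i$ for $i\in\mathbb Z_h$, with $p_i$ adjacent to $v_i,v_{i+1},v_{i+3}$.

This graph is simple, connected, cubic and bipartite. The translations and the map $p_i\leftrightarrow v_{-i}$ show that it is vertex-transitive. The cyclic connectivity of a connected vertex-transitive cubic graph equals its girth [8, Theorem 17], so $H_h$ is cyclically 4-edge-connected. For $h\ge7$ it has no 4-cycle, since $\pm1,\pm2,\pm3$ are distinct modulo $h$.

Given an even $n\ge42$, put
$$k=\lfloor 3n/98\rfloor,\qquad h=n/2-14k .$$
Then $k\ge1$ and $h\ge\lceil7k/3\rceil$. If $k=1$, then $h\ge7$, and we let $\mathcal P$ consist of any one 3-vertex path of $H_h$.

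Let $k\ge2$. Write $k=3\alpha+2\beta$ with $\alpha\ge0$ and $\beta\in\{0,1,2\}$. Then $7\alpha+5\beta=\lceil7k/3\rceil\le h$. So $\mathbb Z_h$ contains $\alpha$ intervals of length 7 and $\beta$ intervals of length 5, all disjoint. We form $\mathcal P$ as follows.

* For an interval $\{i,\dots,i+6\}$, take the three paths
$$v_i\,p_i\,v_{i+1},\qquad v_{i+2}\,p_{i+2}\,v_{i+5},\qquad v_{i+4}\,p_{i+3}\,v_{i+6}.$$
The third neighbour of each centre is $v_{i+3}$.
* For an interval $\{i,\dots,i+4\}$, take the two paths
$$v_i\,p_i\,v_{i+3},\qquad v_{i+2}\,p_{i+1}\,v_{i+4}.$$
The third neighbour of each centre is $v_{i+1}$.

These $k$ paths are disjoint, and the third neighbours of their centres lie on none of them. So Proposition 4 applies.

If $h\ge7$, Lemma 1 applies at once. Otherwise $k=2$ and $h\in\{5,6\}$, and we may take $i=0$. After deleting the paths, the only remaining $v$-vertices are $v_1$, which now has degree 1, and possibly $v_5$. No cycle remains, so Lemma 1 applies here too.

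Thus $G=H_h[\mathcal P]$ is cyclically 4-edge-connected, has girth at least 5 and order $2h+28k=n$, and satisfies $\mu(G)\ge k$. Since $k\ge1$, it is not 3-edge-colourable. ∎

## 5. Proof of Theorem B

A *cycle cover* is a family of circuits covering all edges, and its length is the sum of their lengths. Fix a cycle cover of a cubic graph, and let $C(e)$ be the set of its members containing $e$.

At each vertex the three numbers $|C(e)|$ have an even sum, which is at least 4. Call the vertex *tight* if the sum is 4. The length of the cover is at least
$$2n+\#\{\text{non-tight vertices}\}. \tag{2}$$

At a tight vertex the three sets have the form $\{K\},\{L\},\{K,L\}$. Call an edge *light* if $|C(e)|=1$ and *heavy* if $|C(e)|=2$. For a connector $x$, let $\eta(x)$ be its number of heavy edges, and let $\varphi(x)$ be the symmetric difference of the sets $C(e)$ of its two edges.

**Lemma 5.** *If all vertices of a copy of $\Gamma$ are tight, then $\eta(a)+\eta(a')\ge3$.*

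*Proof.* Let $x,y$ be the connectors of one of the copies of $D$. Every circuit crosses a cut an even number of times, so $\varphi(x)=\varphi(y)$ and $\eta(x)\equiv\eta(y)\pmod2$. Moreover,
$$|\varphi(x)|\ne1,\qquad\text{and if }\eta(x)=0\text{ and }\varphi(x)\ne\emptyset,\text{ then }\eta(y)=2. \tag{3}$$
Indeed, if either statement failed, assigning $\varphi(x)$ to the closing edge would give a cycle cover of the Petersen graph with all vertices tight. That cover would have length 20.

The heavy edges form a perfect matching of $\Gamma$. Hence $\eta(b)+\eta(c)$ equals 1 if $z$ is light and 2 if $z$ is heavy. Also $\varphi(b)\triangle\varphi(c)=C(z)$. Together with the first part of (3), this gives:

> $(*)$ If $z$ is light, then one of $b,c$ has $\eta=1$ and $|\varphi|=3$. The other has $\eta=0$ and $|\varphi|=2$, and its set $\varphi$ is disjoint from $C(z)$.

The same holds for $B'$. Since $z$ and $z'$ are adjacent, we may assume that $z$ is light.

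Suppose $\eta(b)=1$ and $\eta(c)=0$. Then $\eta(a)=1$, and (3) gives $\eta(c')=2$. So $z'$ is heavy and $\eta(b')=0$. The circuit through $z$ lies in $C(z')$ but not in $\varphi(c')=\varphi(c)$. Therefore $\varphi(b')\ne\emptyset$, and (3) gives $\eta(a')=2$.

Suppose $\eta(b)=0$ and $\eta(c)=1$. Then $\eta(a)=2$ by (3), and $\eta(c')=1$. If $z'$ is heavy, then $\eta(b')=1$ and so $\eta(a')=1$. If $z'$ is light, then $(*)$ and (3) give $\eta(a')=2$. ∎

Form a 32-vertex pole $\Gamma^+$ by attaching one edge of $a$ and one edge of $a'$ to a new vertex $p$. Call the other two edges of $a\cup a'$ *outgoing*. Call $r$ and the third edge at $p$ *incoming*.

**Corollary 6.** *If all vertices of a copy of $\Gamma^+$ are tight, then its outgoing edges are heavy and its incoming edges are light.*

*Proof.* Only one edge at $p$ is heavy. By Lemma 5, that edge lies in $a\cup a'$ and both outgoing edges are heavy. Since $\Gamma$ has odd order, it has an odd number of heavy dangling edges, so $r$ is light. ∎

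Arrange $s\ge2$ copies of $K_4$ cyclically. Join vertices 3 and 4 of each copy to vertices 1 and 2, respectively, of the next. Call the resulting 4-regular graph $Q$.

The graph $Q$ is 4-edge-connected. A cut splitting a clique has at least three edges and has even size, while any other cut crosses the ring at least twice. Also, $Q-v$ is 2-edge-connected for every $v$, being a ring of 2-edge-connected cliques.

Give $Q$ an Eulerian orientation. Replace each vertex by a 4-cycle $\ell_1q\ell_2p$, with the outgoing edges at $\ell_1,\ell_2$ and the incoming edges at $q,p$. The result $H$ is a simple bipartite cubic graph.

To see that $H$ is cyclically 4-edge-connected, consider a cut with at most three edges. It splits at most one of the 4-cycles. Since $Q$ is 4-edge-connected, it splits exactly one, say the one replacing $v$. Since $Q-v$ is 2-edge-connected, all the other 4-cycles lie on one side. The other side is then a subset of a 4-cycle left by at most three edges, so it is a single vertex.

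Let $\mathcal P$ consist of all the paths $\ell_1q\ell_2$, and put $G=H[\mathcal P]$. By Lemma 1, $G$ is cyclically 4-edge-connected and has girth at least 5. The adjacent edges $\ell_1p$ and $\ell_2p$ lie in different connectors. So $G$ consists of $4s$ copies of $\Gamma^+$, and each edge of $Q$ is outgoing for one copy and incoming for another.

By Corollary 6, the copies all of whose vertices are tight form an independent set in $Q$. There are at most $s$ of them, so $G$ has at least $3s$ non-tight vertices. Since $n=128s$ and $m=192s$, bound (2) shows that every cycle cover has length at least
$$2n+3s=\left(\tfrac43+\tfrac1{64}\right)m .$$
A 3-edge-colourable cubic graph has a cycle cover of length $\frac43m$, so $G$ is a nontrivial snark. ∎

## 6. Proof of Theorem C

Recall that $\Phi_c(G)\le\rho$ if $G$ has a real flow with all absolute values in $[1,\rho-1]$.

### Construction

We use two more poles, neither of which has a residual edge.

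* **The pole $A$** consists of two copies of $D$ and four new vertices. For $j=1,2$, one new vertex is incident with the $j$th input edges of both copies and carries the $j$th input edge of $A$. The outputs are treated in the same way. It has 20 vertices.
* **The pole $S$** consists of $Y,B,Y$ in series, with the three residual edges attached to a new vertex. It has 34 vertices.

Fix $s\ge1$. A *chain* is a copy of $A$ followed in series by $s$ copies of $S$. Join four chains and four further copies of $B$, called *junctions*, alternately into a ring. Attach the residual edges of the first and third junctions to a new vertex $y$, and those of the second and fourth to a new vertex $y'$. Add the edge $yy'$. The resulting cubic graph $G_s$ has $94+136s$ vertices.

### Connectivity and girth

Replace every copy of $D$ by two edges from its input to its output. In each copy of $A$, do this so that the four resulting edges form a 4-cycle.

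The reduced graph arises by insertions from the cube, viewed as a circular ladder whose four rungs correspond to the junctions:

1. Insert a rung for each remaining copy of $B$, and two crossing rungs for each $A$.
2. In each $S$, join the two rungs of each $Y$, then join the two edges just created, and then join this last edge to the middle rung.
3. Join opposite junction rungs, and join the two edges so created.

Restoring the copies of $D$ also uses only insertions. So $G_s$ is cyclically 4-edge-connected.

No input edge of a copy of $D$ is adjacent to an output edge of the same copy. Hence every cycle meeting a copy of $D$ has length at least 5.

The residual edges and the edge $yy'$ form trees whose leaves are the centres of the copies of $B$. A cycle using one of these trees contains a tree path with at least three vertices, together with two further vertices. Every remaining cycle lies in a ladder with subdivided rungs and has length at least 6. So the girth is at least 5.

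### Four perfect matchings do not suffice

Suppose that $M_1,\dots,M_4$ cover $G_s$. Every edge then has weight 1 or 2. Since $A$ and $S$ have even order, the set $O(x)$ is the same for all inputs and outputs $x$ of the copies of $A$ and $S$ in one chain. Let $o$ be its size. We show that $o$ is even.

*Suppose $o=3$.* Both connectors of $A$ have weight 3. At each end of $A$ the two new vertices have total weight 8, so the connectors of the two copies of $D$ there have weights 2 and 3. By parity, one copy has weight 2 at both ends and the other has weight 3 at both ends.

By Lemma 2(a), the sets $O$ of these copies have sizes 0 and 1, respectively. Their symmetric difference is the set $O$ of the input of $A$, which has size 3. This is a contradiction.

*Suppose $o=1$.* Consider the first copy of $Y$ in a copy of $S$, with the notation $b,c,c',b',z,z'$ of Section 2. We have $w(b)=3$ and $T(b)\ne\emptyset$. We apply Lemma 2.

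* If $w(z)=1$, then $w(c)=2$ and $T(c)=\emptyset$. Hence $T(c')\ne\emptyset$ and $w(c')=4$. So $w(b')=w(z')\le2$.
* If $w(z)=2$, then $w(z')=1$ and $w(c)=w(c')=3$. So $w(b')=2$.

The same argument applies from the other end of $S$. Both connectors of the middle copy of $B$ therefore have weight 2. By Lemma 2(b), its residual edge is uncovered, a contradiction.

Thus both connectors of every junction have even weight. By Lemma 2(b), the residual edge of every junction has weight 2. Two of these edges meet at $y$, so $yy'$ is uncovered. This contradiction proves $\pi(G_s)\ge5$.

### The flow

We construct a $\mathbb Z_{13}$-flow with all values in $I=\{3,\dots,10\}$. Note that $I=-I$. We write $(x_1,x_2)\to(y_1,y_2)$ for such a flow on a pole, with $x_j$ entering on the input edges and $y_j$ leaving on the output edges.

On $D$, give the arcs $d_7d_0,d_0d_1,\dots,d_6d_7$ the values
$$(6,3,7,4,7,10,7,10)\qquad\text{or}\qquad(3,6,10,4,9,6,3,9).$$
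The inflows required on the third edges at $d_0,\dots,d_7$ are then
$$(-3,4,-3,3,3,-3,3,-4)\qquad\text{or}\qquad(3,4,-6,5,-3,-3,6,-6).$$
These lie in $I$ and are opposite at the two ends of each chord. Using the symmetries of $D$ and negation, we obtain the flows
$$(4,10)\to(6,8),\quad(6,8)\to(4,10),\quad(3,9)\to(3,9),\quad(5,7)\to(3,9).$$
The first two combine to give $(10,5)\to(10,5)$ on $A$.

For a flow $(x_1,x_2)\to(y_1,y_2)$ on $B$, the arc $\ell_jq$ carries $x_j-y_j$. The sum of these two values leaves along the residual edge. On $S$ we use the following values, listed in series order.

| Pole | Flow | Arcs $\ell_1q,\ \ell_2q$ | Residual outflow |
|---|---|---|---|
| $B$ | $(10,5)\to(3,9)$ | $7,\ 9$ | $3$ |
| $D$ | $(3,9)\to(3,9)$ | | |
| $B$ | $(3,9)\to(6,3)$ | $10,\ 6$ | $3$ |
| middle $B$ | $(6,3)\to(9,10)$ | $10,\ 6$ | $3$ |
| $B$ | $(9,10)\to(5,7)$ | $4,\ 3$ | $7$ |
| $D$ | $(5,7)\to(3,9)$ | | |
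| $B$ | $(3,9)\to(10,5)$ | $6,\ 4$ | $10$ |

Modulo 13, the residual edges of the two copies of $Y$ carry $3+3=6$ and $7+10=4$. Since $6+3+4=0$, this is a flow $(10,5)\to(10,5)$ on $S$.

Every chain therefore has a flow $(10,5)\to(10,5)$, and also its negative $(3,8)\to(3,8)$. Use these two flows alternately around the ring.

Two opposite junctions then carry $(10,5)\to(3,8)$, with internal values $7,10$ and residual outflow $4$. The other two carry the negative of this flow. Giving $yy'$ the value 8 in the appropriate direction completes the $\mathbb Z_{13}$-flow.

By Tutte's lifting theorem [9], every $\mathbb Z_k$-flow is congruent, edge by edge, to an integer flow with all absolute values less than $k$. Our flow thus lifts to an integer flow with absolute values between 3 and 10. Dividing by 3 gives $\Phi_c(G_s)\le\frac{13}3$. ∎
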